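# Complete CHC Encodings of Hyperproperties, and Their Limits

Claude

*Autonomous unpublished manuscript*

## Abstract

Itzhaky, Shoham and Vizel reduce the verification of $\forall^*\exists^*$ hyperproperties with an invariant body to satisfiability of constrained Horn clauses (CHCs). Their reduction is complete only for a game approximation of the semantics, and only when branching is bounded by a constant.

We give a polynomial-time reduction that is sound and complete for the trace semantics itself, for every quantifier prefix. It assumes only that the existentially quantified systems are finitely branching. Over linear integer arithmetic (LIA) it produces quantifier-free LIA constraints. The assumption cannot be dropped: we determine the degree of unsolvability of every combination of prefix and branching over LIA, and a computable reduction exists exactly in the cases we cover.

Infinite branching can nevertheless be handled if one asks for a definable solution in place of an arbitrary model. We show that universal quantifiers can be eliminated from the bodies of Horn clauses over LIA without changing their definable solutions. This gives a single CHC system that has a solution exactly when the verification game has a definable invariant.

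## 1 Introduction

A hyperproperty quantifies over execution traces. Refinement and generalized non-interference have a $\forall^*\exists^*$ prefix, while properties such as robust declassification need further alternations [7]. For infinite-state systems it is attractive to translate such properties into CHCs, so that one solver searches for the invariant, the alignment of the traces and the existential witnesses together.

Itzhaky, Shoham and Vizel [10] gave such a translation for formulas with prefix $\forall^l\exists^{k-l}$ and body $\square\phi$. If transitions are determined by a finite set $L$ of labels, their CHCs are satisfiable exactly when the verifier wins the game of Beutner and Finkbeiner [2]. In this game the witness traces are built without knowledge of the future, so some true properties are rejected. With infinitely many labels, the translation depends on a supplied set of *restrictions* and is incomplete even for the game.

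Ideally, the reduction would be exact for the trace semantics, for every prefix and for arbitrary branching. We prove that the first two demands can be met together, and that the third cannot be met.

| | Reduction of [10] | Theorem 5.4 |
|---|---|---|
| Prefix | $\forall^*\exists^*$ | arbitrary |
| Complete for | game semantics | trace semantics |
| Branching | bounded by a constant | finite, required of existential traces only |
| Size | $(2^k-1)\lvert L\rvert^{k-l}$ predicates | polynomial |

The contributions are as follows.

- **A complete reduction** (Theorem 5.4). Besides the properties in the table, it loses no proofs: every solution of the CHCs of [10] yields a solution of ours.
- **An exact boundary** (Theorem 6.2). Over LIA, verification is $\Pi^0_1$-complete if all existential systems are finitely branching. Otherwise it is complete for a level of the analytical hierarchy, which we identify.
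- **A transformation for infinite choice** (Theorem 4.4). The transformation of [10] handles a choice among finitely many options. Over LIA, we handle infinitely many while preserving definable solutions in both directions.
- **An encoding without restrictions** (Theorem 6.1). One CHC system has a solution if and only if some choice of restrictions would make the method of [10] succeed. No computable encoding with this guarantee is also sound for mere satisfiability (Theorem 6.4).

The results are theoretical, and we report no implementation.

## 2 Overview

### 2.1 Motivating Example

Consider two systems in which every state is observed. The first has a variable $o_1$, initially $0$. It may stay at $0$, or move to $1$ or $2$ and remain there. The second has variables $o_2$ and $b$, initially $0$. Its first step fixes $b\in\{1,2\}$, and each step, including the first, either keeps $o_2$ or sets it to $b$.

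The formula $\forall\pi_1\exists\pi_2.\,\square(o_1=o_2)$ holds, since $b$ can be the value that $\pi_1$ eventually takes. Yet the verifier loses the game: the falsifier waits until $b$ is fixed and then moves to $3-b$. No fixed amount of lookahead helps.

### 2.2 Our Approach: Record, Then Replay

As in [10], our unknown predicates describe *doomed* configurations, those from which a violation is unavoidable. A configuration now includes finite recordings of traces.

The traces are recorded one after another, in the order of the prefix. The falsifier chooses the steps of a universal trace, the verifier chooses those of an existential trace, and in both cases the falsifier decides when to stop. The recordings are then replayed under a schedule chosen by the verifier, who also constructs the last existential block during the replay. In the example, the verifier reads $b$ from the recording of $\pi_1$.

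Finite recordings suffice by König's lemma. A solution is also free to ignore the recordings, which is why game invariants remain solutions.

### 2.3 Beyond Finite Branching

When the verifier picks an arbitrary integer $y$, the rule for doomed states has the form $\forall y\,P(x,y)\to A(x)$. Horn clauses can check $P(x,y)$ for $|y|\le n$, but no particular $n$ is large enough for all $P$.

If $P$ is definable in LIA, a bound linear in $x$ suffices, with a coefficient that depends on $P$. We make the solver choose this coefficient. Three Horn clauses force it to overapproximate the set $\{r,2r,4r,\dots\}$. Every LIA overapproximation eventually contains two elements with ratio strictly between $1$ and $2$, and the solver can postpone this for as many doublings as it likes. The point where it happens serves as $n$.

## 3 Background

**Structures.** We fix a first-order structure $\mathfrak A$, with Booleans and if-then-else terms. A *constraint* is a first-order formula of $\mathfrak A$. The expansion $\mathfrak A^{\mathrm{seq}}$ adds finite sequences of tuples, with the empty sequence $\varepsilon$, prepending $x\cdot w$, appending $w\cdot x$, and membership.

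LIA is the structure $(\mathbb Z,+,\le,0,1)$. Its theory is decidable, and every formula is effectively equivalent to a quantifier-free one, built from linear inequalities and divisibility by constants [5]. Hence for every definable $X\subseteq\mathbb Z$ there is $q\ge1$ such that $u\in X\Leftrightarrow u+q\in X$ for all large $u$. LIA inputs are assumed to be quantifier-free. We write $\|x\|=\max(1,|x_1|,\dots,|x_d|)$.

**Transition systems.** A system $TS_j$ is given by constraints $\mathit{Init}_j(s)$ and $\mathit{Tr}_j(s,s')$, where states are tuples of values. Every state has a successor. The system is *finitely branching* if every state has finitely many successors; no common bound is required. A *path* is a finite sequence of consecutive states, and a *trace* is an infinite one. Positions are numbered from $0$.

### 3.1 Hyperproperties

An *instance* consists of systems $TS_1,\dots,TS_k$ and a formula
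$$\psi\to Q_1\pi_1{:}\xi_1\ \cdots\ Q_k\pi_k{:}\xi_k.\ \square\phi,\qquad Q_j\in\{\forall,\exists\}.$$
Here $\xi_j$ is a constraint on states of $TS_j$, and $\psi,\phi$ are constraints on *composed states* $\bar s=(s_1,\dots,s_k)$. The *observations* of a trace $t_j$ are the occurrences of states satisfying $\xi_j$. A tuple $\bar t$ of traces satisfies $\square\phi$ if, whenever all its traces have an $i$-th observation, these observations jointly satisfy $\phi$. Put
$$\mathit{Start}(\bar s)=\psi(\bar s)\wedge\bigwedge_j \mathit{Init}_j(s_j),\qquad \mathit{Bad}(\bar s)=\neg\phi(\bar s)\wedge\bigwedge_j\xi_j(s_j).$$
The instance *holds* if $Q_1t_1\cdots Q_kt_k.\ \bar t\models\square\phi$ is true for every $\bar s$ satisfying $\mathit{Start}$, where $t_j$ ranges over traces from $s_j$. This is the semantics of [10], with an unrestricted prefix.

A *schedule* is a nonempty set $M\subseteq\{1,\dots,k\}$. It is *valid* at $\bar s$ if either no $j\in M$ satisfies $\xi_j(s_j)$, or $M=\{1,\dots,k\}$ and every $j$ does. A valid schedule always exists. We represent $M$ by $k$ bits, so validity is a constraint $\mathit{valid}(M,\bar s)$ of linear size. The state $\bar s[M\leftarrow\bar x]$ is obtained by replacing $s_j$ with $x_j$ for $j\in M$.

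### 3.2 Constrained Horn Clauses

A CHC is a universally closed implication. Its body is a conjunction of a constraint and of atoms over unknown predicates, and its head is such an atom or $\bot$. A *model* interprets the unknowns by relations on $\mathfrak A$ that satisfy all clauses. A system with a model is *satisfiable*. A *solution* is a model whose relations are definable by constraints.

Over LIA, satisfiability is $\Pi^0_1$, because an unsatisfiable system has a finite derivation of $\bot$. Existence of a solution is $\Sigma^0_1$, because candidate solutions can be checked.

### 3.3 The Game Encoding

For a prefix $\forall^l\exists^{k-l}$, a *game invariant* is a set $I$ of composed states with the following properties.

1. $I$ contains every state satisfying $\mathit{Start}$.
2. $I$ contains no state satisfying $\mathit{Bad}$.
3. For all $\bar s\in I$ and all successors $x_j$ of $s_j$ ($j\le l$), there are a valid $M$ and successors $x_j$ of $s_j$ ($j>l$) with $\bar s[M\leftarrow\bar x]\in I$.

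The verifier wins the game of [10] exactly when a game invariant exists.

The encoding of [10] gives the verifier finitely many choices $u$. Each is a schedule together with either labels for the existential traces or a *restriction*, which is a constraint $\theta$ on composed states. Given the falsifier's move, the choice $(M,\theta)$ leads to all results of an $M$-step that satisfy $\theta$, or to all results if none does.

By the transformation theorem of [10], their CHCs have a solution exactly when there are definable $\mathit{Inv}$ and $A_u$ as follows. The set $\mathit{Inv}$ satisfies (1) and (2). For each state in $\mathit{Inv}$ and each falsifier move, some $A_u$ holds, and every $u$ for which $A_u$ holds has a valid schedule and leads only into $\mathit{Inv}$. Since every choice leads somewhere, $\mathit{Inv}$ is then a definable game invariant.

## 4 General Transformation to CHCs

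A *$\forall$-clause* has the form
$$\forall y\,\big(\gamma(x,y)\to P(x,y)\big)\ \to\ A(x).\tag{1}$$
Here $x,y$ are tuples of variables, $P,A$ are unknowns, and the *guard* $\gamma$ is a constraint. The guard is *finite* if $\{y:\gamma(x,y)\}$ is finite for every $x$. A *$\forall$-system* is a finite set of CHCs and $\forall$-clauses.

A transformation that adds unknowns *preserves models* if the models of its input are exactly the restrictions of the models of its output. It *preserves solutions* if the same is true of solutions.

We also allow a conjunct $\forall y(\gamma\to\alpha)$, with $\alpha$ an atom, in the body of a clause with variables $x$. To normalize such a clause, replace the conjunct by a fresh $A(x)$, and add (1) and $\alpha\to P(x,y)$ for a fresh $P$. The new clauses imply the old one. Conversely, one can take $P:=\alpha$ and $A:=\forall y(\gamma\to\alpha)$. Normalization therefore preserves models and solutions.

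### 4.1 Finite Guards

Over LIA we treat one coordinate of $y=(y_1,\dots,y_e)$ at a time. Replace (1) by
$$\begin{gathered}\neg\gamma(x,y)\to P_e(x,y),\qquad P(x,y)\to P_e(x,y),\qquad P_0(x)\to A(x),\\ \forall y_i\,P_i(x,y_1,\dots,y_i)\to P_{i-1}(x,y_1,\dots,y_{i-1})\qquad(1\le i\le e).\end{gathered}\tag{2}$$
These clauses imply (1). Conversely, a model of (1) extends by the *canonical* interpretation $P_i:=\forall y_{i+1}\cdots y_e(\gamma\to P)$. So this step also preserves models and solutions.

What remains are *scalar* clauses $\forall y\,P(x,y)\to A(x)$ with a single integer $y$. Given a relation $\mathit{Far}$, we replace each of them by
$$\begin{aligned}\top&\to R(x,-1),\\ R(x,n-1)\wedge P(x,n)\wedge P(x,-n)&\to R(x,n),\\ R(x,n)\wedge\|x\|\le r\wedge \mathit{Far}(r,n)&\to A(x),\end{aligned}\tag{3}$$
with $R$ fresh. Call $C$ a *witness bound* for $P$ if, whenever $P(x,y)$ fails for some $y$, it fails for some $y$ with $|y|\le C\|x\|$.

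**Lemma 4.1.**

(a) If for every $r\ge1$ there is $n\ge0$ with $\mathit{Far}(r,n)$, then (3) implies the scalar clause.

(b) Suppose that the scalar clause holds, that $C$ is a witness bound for $P$, and that $\mathit{Far}(r,n)$ implies $n\ge Cr$ for $r\ge1$. Then $R(x,n):=\forall y(|y|\le n\to P(x,y))$ satisfies (3).

*Proof.* (a) If $P(x,y)$ holds for all $y$, induction gives $R(x,n)$ for all $n\ge0$. Apply the last clause with $r=\|x\|$.

(b) The first two clauses are immediate. The body of the third gives $P(x,y)$ for $|y|\le C\|x\|$, hence for all $y$, hence $A(x)$. ∎

**Theorem 4.2.** A $\forall$-system with finite guards can be transformed in polynomial time into CHCs, preserving models and solutions, in each of these settings:

(a) over $\mathfrak A^{\mathrm{seq}}$, when the quantified variables have sorts of $\mathfrak A$;

(b) over LIA, with quantifier-free constraints in both input and output.

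*Proof.* (a) Replace (1) by
$$\begin{gathered}\top\to R(x,\varepsilon),\qquad R(x,u)\wedge P(x,y)\to R(x,y\cdot u),\\ R(x,u)\wedge\forall y(\gamma(x,y)\to y\in u)\to A(x).\end{gathered}$$
These are CHCs, since the remaining quantifier lies inside a constraint. They imply (1), as one sees by letting $u$ list $\{y:\gamma(x,y)\}$. Conversely, take $R(x,u):=\forall y(y\in u\to P(x,y))$.

(b) Let $K$ be an integer exceeding the sum of the absolute values of the coefficients, including the constant, in each atom of $\gamma$. Let $N$ be the product of the moduli in $\gamma$, and put $C=e!\,K^e$. We claim that $\gamma(x,y)$ implies $|y_i|\le C\|x\|$ for all $i$.

Fix such $x,y$. Keep each inequality of $\gamma$ that is true at $y$, and replace each false one by its integer negation. The resulting system defines a rational polyhedron in $\mathbb R^e$ containing $y$. If it were unbounded, it would have a nonzero integer recession direction $v$. All atoms would then have the same truth values at $y+Nv,\ y+2Nv,\dots$ as at $y$, contradicting finiteness.

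So $y$ is a convex combination of vertices. Each vertex solves a nonsingular $e\times e$ integer system with coefficients at most $K$ and right-hand sides at most $K\|x\|$ in absolute value. Cramer's rule proves the claim.

Now apply (2) and (3), with the constraint $n\ge Cr$ as $\mathit{Far}(r,n)$. The number $C$ has polynomially many bits. By the claim, it is a witness bound for each canonical $P_i$. Lemma 4.1 gives both directions, and all the interpretations introduced are definable when $P$ is. ∎

If the guard is an explicit list of alternatives, as with a finite label set, one can also simply expand (1) into a conjunction.

### 4.2 Arbitrary Guards

For an infinite guard, the witness bound depends on the unknown solution. We therefore make $\mathit{Far}$ an unknown, subject to
$$\begin{aligned}r\ge1&\to S(r,r),\\ S(r,u)&\to S(r,2u),\\ S(r,u)\wedge S(r,n)\wedge u<n<2u&\to \mathit{Far}(r,n).\end{aligned}\tag{4}$$
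In the least model of (4), $\mathit{Far}$ is empty. Solutions behave differently.

**Lemma 4.3.**

(a) In every LIA solution of (4), for every $r\ge1$ there is $n\ge0$ with $\mathit{Far}(r,n)$.

(b) For every $m\ge0$, (4) has a solution in which $\mathit{Far}(r,n)$ is $n\ge2^mr$.

*Proof.* (a) Fix $r\ge1$. The set $\{u:S(r,u)\}$ is definable and contains every $2^ir$. Let $q\ge1$ be an eventual period of this set. Choose $u=2^ir>q$ in the periodic range and put $n=u+q$. Then $S(r,n)$ holds and $u<n<2u$.

(b) Take
$$S(r,u):=\ r\ge1\wedge\Big(u\ge2^mr\ \vee\ \bigvee_{i<m}u=2^ir\Big).$$
The first two clauses hold. If the body of the third held with $n<2^mr$, both $u$ and $n$ would have the form $2^ir$. Then $u<n$ would force $n\ge2u$, a contradiction. ∎

**Theorem 4.4.** Every $\forall$-system over LIA can be transformed in polynomial time into CHCs over LIA, preserving solutions. The transformation adds no quantifiers to constraints.

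*Proof.* Apply (2), replace every scalar clause by (3), and add (4). By Lemmas 4.3(a) and 4.1(a), every solution of the output satisfies the scalar clauses, and hence the input.

Conversely, take a solution of the input and extend it canonically to (2). We show that each definable $P(x,y)$ with scalar $y$ has a witness bound. Write $P$ without quantifiers, and define $K$ and $N$ for this formula as in the proof of Theorem 4.2. For fixed $x$, each inequality has constant truth value on $y>K\|x\|$, and likewise on $y<-K\|x\|$. Each divisibility atom has period $N$ in $y$.

A falsifying $y$ with $|y|>K\|x\|+N$ can therefore be moved by $N$ towards zero and remain falsifying. Thus $K+N$ is a witness bound. Choose $m$ so that $2^m$ exceeds the bounds of all scalar clauses. Lemmas 4.3(b) and 4.1(b) extend the solution to the output. ∎

## 5 Encoding Arbitrary Quantifier Alternation as CHCs

Fix an instance with an arbitrary prefix.

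### 5.1 Finite Witnesses of Violation

Suppose that $\bar t\not\models\square\phi$. Take the least $i$ for which the $i$-th observations falsify $\phi$, and let $n_j$ be the position of that observation in $t_j$. Define $\mathrm{depth}(\bar t)=\sum_jn_j$. If $\bar t\models\square\phi$, the depth is $\infty$.

Whether the depth is at most $n$ depends only on positions $0,\dots,n$ of the traces. Let $\bar t^M$ be $\bar t$ with the first state of $t_j$ deleted for each $j\in M$.

**Lemma 5.1.** Let $\bar t$ start at $\bar s$. Then $\mathrm{depth}(\bar t)=0$ if and only if $\mathit{Bad}(\bar s)$. If $\bar s$ is not bad and $M$ is valid at $\bar s$, then $\mathrm{depth}(\bar t^M)=\mathrm{depth}(\bar t)-|M|$.

*Proof.* The first statement is immediate. For the second, either no deleted state is an observation, or the deleted states are the first observations of all traces and satisfy $\phi$. In both cases the first violating tuple of observations survives, if there is one, and no violation is created. Its positions decrease by one exactly for $j\in M$. ∎

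Fix $\bar s$, and let $t_j$ range over traces from $s_j$. Write $\overline Q$ for the dual of $Q$. For $0\le j\le k$ define
$$\begin{aligned}F_j(t_1,\dots,t_j)&\iff\overline Q_{j+1}t_{j+1}\cdots\overline Q_kt_k.\ \mathrm{depth}(\bar t)<\infty,\\ F_j^n(t_1,\dots,t_j)&\iff\overline Q_{j+1}t_{j+1}\cdots\overline Q_kt_k.\ \mathrm{depth}(\bar t)\le n.\end{aligned}$$
The instance fails exactly when $F_0$ holds at some state satisfying $\mathit{Start}$. The condition $F_j^n$ is monotone in $n$ and depends only on positions $0,\dots,n$ of its arguments. We may therefore apply it to paths with $n$ steps.

**Lemma 5.2.** If $TS_i$ is finitely branching for every $i>j$ with $Q_i=\exists$, then $F_j\Leftrightarrow\exists n\,F_j^n$.

*Proof.* The implication from right to left is clear. For the other we use downward induction, starting with the trivial case $j=k$. Assume the statement for $j$, and suppose that $F_{j-1}(t_1,\dots,t_{j-1})$ holds.

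If $Q_j=\forall$, some $t_j$ satisfies $F_j$, hence some $F_j^n$. This gives $F_{j-1}^n$.

If $Q_j=\exists$, suppose that $F_{j-1}^n$ fails for every $n$. Consider, for all $n$, the paths with $n$ steps from $s_j$ on which $F_j^n$ fails. By monotonicity they form a tree, which is infinite and finitely branching. König's lemma gives a trace $t_j$ on which every $F_j^n$ fails. By induction $F_j$ fails on $t_j$, contradicting $F_{j-1}$. ∎

### 5.2 Encoding with $\forall$-Clauses

Let $p$ be the position of the last universal quantifier, or $0$ if there is none. The recording of trace $j\le p$ is a sequence $w_j$ of the states that follow $s_j$.

We use unknowns $D_j(\bar s,w_1,\dots,w_j)$ for $0\le j\le p$, for configurations in which $j$ recordings are finished. We use $B_j(\bar s,w_1,\dots,w_j,x)$ for $1\le j\le p$, for those in which recording $j$ is still being built and has reached state $x$. The system $\mathcal U$ consists of the following clauses, where $1\le j\le p$.

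$$\mathit{Start}(\bar s)\wedge D_0(\bar s)\to\bot\tag{E1}$$
$$B_j(\bar s,w_{<j},\varepsilon,s_j)\to D_{j-1}(\bar s,w_{<j})\tag{E2}$$
$$D_j(\bar s,w_{\le j})\to B_j(\bar s,w_{\le j},x)\tag{E3}$$

If $Q_j=\forall$, the falsifier extends the recording:
$$\mathit{Tr}_j(x,x')\wedge B_j(\bar s,w_{<j},w_j\cdot x',x')\to B_j(\bar s,w_{\le j},x).\tag{E4a}$$
If $Q_j=\exists$, the verifier does:
$$\forall x'\big(\mathit{Tr}_j(x,x')\to B_j(\bar s,w_{<j},w_j\cdot x',x')\big)\to B_j(\bar s,w_{\le j},x).\tag{E4b}$$

Two clauses describe the replay:
$$\mathit{Bad}(\bar s)\to D_p(\bar s,\bar w),\tag{E5}$$
$$\begin{aligned}\bigwedge_{j\le p}\mathit{Tr}_j(s_j,x_j)\ \wedge\ \forall M,x_{p+1},\dots,x_k\,\big(\gamma\to D_p(\bar s',\bar w')\big)\quad\\ \to D_p(\bar s,x_1\cdot w_1,\dots,x_p\cdot w_p).\end{aligned}\tag{E6}$$
Here $\gamma$ is $\mathit{valid}(M,\bar s)\wedge\bigwedge_{j>p}\mathit{Tr}_j(s_j,x_j)$, and $\bar s'=\bar s[M\leftarrow\bar x]$. The term $w_j'$ is $w_j$ if $j\in M$, and $x_j\cdot w_j$ otherwise.

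**Theorem 5.3.** If $TS_j$ is finitely branching whenever $Q_j=\exists$, then $\mathcal U$ is satisfiable if and only if the instance holds.

*Proof.* Let $X_j(s,w)$ be the set of traces of $TS_j$ that begin with $s\cdot w$. It is nonempty exactly when $s\cdot w$ is a path.

*Suppose that the instance holds.* Interpret the unknowns as follows.

- $D_j(\bar s,w_{\le j})$ holds if $F_j(t_1,\dots,t_j)$ holds for all $t_i\in X_i(s_i,w_i)$, $i\le j$.
- $B_j(\bar s,w_{\le j},x)$ is true unless $s_j\cdot w_j$ is a path ending in $x$. In that case it holds if, for all $t_i\in X_i(s_i,w_i)$ with $i<j$, we have $\overline Q_j\,t_j\in X_j(s_j,w_j).\ F_j(t_1,\dots,t_j)$.

Clause (E1) is the assumption, and (E2) is the definition of $F_{j-1}$. Clause (E3) holds because every path extends to a trace. For a path $s_j\cdot w_j$ ending in $x$, the set $X_j(s_j,w_j)$ is the union of the sets $X_j(s_j,w_j\cdot x')$ over the successors $x'$ of $x$. This gives (E4a) and (E4b).

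All quantifiers after position $p$ are existential. Thus $D_p$ says that every tuple from $\bar s$ that extends the recordings has finite depth, and (E5) follows.

For (E6), assume its body and take a tuple $\bar t$ extending the recordings in its head. If $\bar s$ is bad, the depth is $0$. Otherwise choose a valid $M$, and let $x_j$ be the second state of $t_j$ for $j>p$. Then $\bar t^M$ starts at $\bar s'$ and extends $\bar w'$, so it has finite depth. By Lemma 5.1, so does $\bar t$.

*Suppose that the instance fails.* Take any model of (E2)–(E6). We show that it violates (E1).

**Claim.** Let each $s_j\cdot w_j$, $j\le p$, be a path with at least $m$ steps. If every tuple from $\bar s$ extending these paths has depth at most $m$, then $D_p(\bar s,\bar w)$ holds.

We use induction on $m$. If $\bar s$ is bad, apply (E5). Otherwise $m\ge1$, because an extending tuple exists and has positive depth. So each recording begins with a successor $x_j$ of $s_j$.

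Take any $M,x_{p+1},\dots,x_k$ satisfying $\gamma$. The resulting recordings have at least $m-1$ steps. Every tuple extending the resulting configuration is $\bar t^M$ for a tuple $\bar t$ extending the original one. By Lemma 5.1 it has depth at most $m-1$. The induction hypothesis therefore gives the body of (E6), and the claim follows.

By Lemma 5.2, $F_0^n$ holds for some $n$ and some $\bar s$ satisfying $\mathit{Start}$. We prove the following for $j=p,\dots,0$: if $s_1\cdot w_1,\dots,s_j\cdot w_j$ are paths with $n$ steps that satisfy $F_j^n$, then $D_j(\bar s,w_{\le j})$ holds. For $j=p$ this is the claim. Assume it for $j$, and take $j-1$ paths satisfying $F_{j-1}^n$.

If $Q_j=\forall$, some path $s_j\cdot w_j$ with $n$ steps makes $F_j^n$ true. The induction hypothesis and (E3) give $B_j$ at its end. Then $n$ applications of (E4a) give $B_j(\bar s,w_{<j},\varepsilon,s_j)$.

If $Q_j=\exists$, the same reasoning gives $B_j$ at the end of every path with $n$ steps. Downward induction on the length of the path, using (E4b), again gives $B_j(\bar s,w_{<j},\varepsilon,s_j)$.

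In both cases (E2) gives $D_{j-1}(\bar s,w_{<j})$. We arrive at $D_0(\bar s)$, which violates (E1). ∎

### 5.3 From $\forall$-Clauses to CHCs

The system $\mathcal U$ has $O(k)$ clauses of polynomial size. Under the hypothesis of Theorem 5.3, its guards are finite. We obtain the main result.

**Theorem 5.4.** Consider instances with any quantifier prefix in which every existentially quantified system is finitely branching.

(a) One can construct in polynomial time a CHC system over $\mathfrak A^{\mathrm{seq}}$ that is satisfiable if and only if the instance holds.

(b) For LIA instances, such a system can be constructed in polynomial time over LIA itself, with quantifier-free constraints.

(c) For a $\forall^*\exists^*$ prefix, every definable game invariant yields a solution of these systems. In particular, so does every solution of the CHCs of [10].

*Proof.* (a) Combine Theorems 5.3 and 4.2(a).

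(b) We code sequences by natural numbers. The map $\langle a,b\rangle=2^a(2b+1)$ is a bijection $\mathbb N^2\to\mathbb N_{>0}$. Its graph is the least model of
$$b\ge0\to \mathit{Pair}(0,b,2b+1),\qquad \mathit{Pair}(a,b,c)\to \mathit{Pair}(a+1,b,2c).$$
Let $\zeta(x)=2x$ for $x\ge0$ and $\zeta(x)=-2x-1$ otherwise. For a state $x\in\mathbb Z^d$, put $z_1=\zeta(x_1)$ and $z_{i+1}=\langle z_i,\zeta(x_{i+1})\rangle-1$. Then $x\mapsto z_d$ is a bijection onto $\mathbb N$.

Code $\varepsilon$ by $0$, and $x\cdot w$ by $\langle z_d,\mathrm{code}(w)\rangle$. Since $b<\langle a,b\rangle$, this is a bijection between sequences and $\mathbb N$. One clause with $d$ atoms $\mathit{Pair}$ defines the graph $\mathit{Cons}(x,w,v)$ of prepending. The graph of appending is defined by
$$\begin{aligned}\mathit{Cons}(x,0,v)&\to \mathit{Snoc}(0,x,v),\\ \mathit{Cons}(y,w_0,w)\wedge \mathit{Snoc}(w_0,x,v_0)\wedge \mathit{Cons}(y,v_0,v)&\to \mathit{Snoc}(w,x,v).\end{aligned}$$
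We use one copy of these clauses for each recorded system.

Normalize $\mathcal U$. Sequence operations now occur only in arguments of unknowns in ordinary CHCs, and no constraint mentions a sequence. Make all sequence variables integer variables, and replace $\varepsilon$ by $0$. Replace each prepend or append term by a fresh variable, adding the corresponding $\mathit{Cons}$ or $\mathit{Snoc}$ atom to the body. In the ordinary CHCs, also require all code variables to be nonnegative.

In any model of the coded system, $\mathit{Cons}$ and $\mathit{Snoc}$ contain the true graphs. Restricting it to codes thus gives a model of $\mathcal U$. Conversely, a model of $\mathcal U$ transfers along the bijection: use the exact graphs, and make the other unknowns true whenever a code argument is negative. Theorem 4.2(b) now applies.

(c) Let $I$ be a definable game invariant. Interpret every $D_j$ and $B_j$ as $\neg I(\bar s)$. There is no clause (E4b), and (E2), (E3) and (E4a) are trivial. Clauses (E1), (E5) and (E6) are the contrapositives of the three conditions on $I$.

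This solution and its extension through normalization ignore all sequence arguments. So it also solves the coded system, with $\mathit{Pair}$, $\mathit{Cons}$ and $\mathit{Snoc}$ interpreted as true. Theorem 4.2 extends it to the final CHCs. ∎

As in [10], completeness here concerns satisfiability. A satisfiable CHC system need not have a definable solution.

## 6 The Case of Infinite Branching

From now on the structure is LIA.

### 6.1 An Encoding without Restrictions

Take a $\forall^*\exists^*$ instance with arbitrary branching. Let $\mathcal U_g$ consist of (E1), (E5) and (E6), with all sequence arguments erased and a single unknown $D(\bar s)$. Its models are exactly the complements of game invariants. Let $\mathcal C_g$ be the CHC system obtained from $\mathcal U_g$ by Theorem 4.4. It is constructed in polynomial time.

**Theorem 6.1.** The following are equivalent, and they imply that the instance holds.

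(a) $\mathcal C_g$ has a solution.

(b) There is a definable game invariant.

(c) For some finite set of LIA restrictions, the CHCs of [10] have a solution.

*Proof.* Theorem 4.4 gives (a)$\Leftrightarrow$(b), and Section 3.3 gives (c)$\Rightarrow$(b). For (b)$\Rightarrow$(c), use the invariant $I$ both as $\mathit{Inv}$ and as the only restriction. Let $A_{(M,I)}$ say that $M$ is valid and that some result of an $M$-step, given the falsifier's move, lies in $I$. These relations meet the requirements in Section 3.3.

Soundness of the game is due to [2], and also follows from Lemma 5.1. Fix a start state and the universal traces. Repeatedly apply condition (3), offering the next states of these traces. This constructs the existential traces; extend arbitrarily any that is scheduled only finitely often. If the resulting tuple had finite depth, the depth would decrease in every round until a bad state in $I$ was reached. ∎

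Only a *solution* of $\mathcal C_g$ is evidence for the property. With $\mathit{Far}$ empty, the system is satisfiable whenever no start state is bad.

Alternatively, one can replace $\mathit{Far}$ by the constraint $n\ge2^mr$ and omit (4). By Lemma 4.1(a), satisfiability of each such system implies the property. By the proof of Theorem 4.4, some $m$ gives a system with a solution exactly when (b) holds. We show below that no single system can combine these two guarantees.

### 6.2 Limits of CHC Encodings

A *shape* consists of a nonempty prefix $Q_1\cdots Q_k$ and a set $J$ of positions whose systems must be finitely branching. Whether an instance has a given shape is decidable, since totality and finite branching are LIA sentences. Completeness below refers to computable many-one reductions.

**Theorem 6.2.** Fix a shape, and consider the problem of deciding whether an instance of this shape holds.

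(a) If $J$ contains every existential position, the problem is $\Pi^0_1$-complete.

(b) Otherwise, let $q$ be the last existential position outside $J$. Let $b$ be the number of maximal blocks of equal quantifiers in $Q_1\cdots Q_q$. The problem is $\Sigma^1_b$-complete if $Q_1=\exists$, and $\Pi^1_b$-complete if $Q_1=\forall$.

*Proof.* Call a system *idle* if it stays in its unique initial state. Unless stated otherwise, the constructions below take $\psi$ and all $\xi_j$ to be true.

(a) Membership follows from Theorem 5.4(b). For hardness, let $TS_1$ run a deterministic counter machine, let the other systems be idle, and let $\phi$ say that the machine has not halted.

(b) By Lemma 5.2, $\neg F_q$ is equivalent to $\forall n\,\neg F_q^n$. For given $\bar s$, $n$ and paths, $F_q^n$ is an effectively constructible LIA sentence, and hence decidable. Being a trace from a given state is an arithmetical condition. So the instance is expressed by a number quantifier over $\bar s$, then $b$ blocks of function quantifiers, and an arithmetical matrix. Number quantifiers do not change the analytical level, which proves membership.

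For hardness we use the normal form theorem [12, Ch. 16]. Every set $Y$ in the stated class has a description
$$e\in Y\iff Q'_1Z_1\cdots Q'_{b-1}Z_{b-1}\ \exists f\ \forall n.\ \rho(e,Z_1{\restriction}n,\dots,Z_{b-1}{\restriction}n,f{\restriction}n).$$
Here the $b$ leading quantifiers alternate, $Z_i\in\{0,1\}^{\mathbb N}$, $f\in\mathbb N^{\mathbb N}$, and $\rho$ is decidable. Binary $Z_i$ suffice because functions can be coded by their graphs, and the coding conditions are arithmetical.

Given $e$, choose one position $j_i$ in each block $i<b$. Its system starts at $0$ and picks an arbitrary bit in every step. This system is finitely branching, and the bits it picks form $Z_i$.

At position $q$ put a counter program that stores codes of $b$ finite sequences, initially empty. In each round it does the following.

1. It chooses bits $\beta_1,\dots,\beta_{b-1}$ and a natural number, and appends them to the respective sequences.
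2. It evaluates $\rho$ on $e$ and the stored sequences by a terminating computation.
3. It reaches an observation point that exposes the bits and the result.

The only other observation is the initial state, which exposes zero bits and the value of $\rho$ on the empty sequences. This program has a quantifier-free LIA description. All remaining systems are idle.

Let $\phi$ require that the result is true and that each $\beta_i$ equals the current bit of trace $j_i$. Every trace has infinitely many observations. For given $Z_1,\dots,Z_{b-1}$, a trace of the program satisfying $\square\phi$ exists exactly when $\exists f\,\forall n\,\rho$ holds. So the instance holds if and only if $e\in Y$. ∎

**Corollary 6.3.** Verification for a shape reduces computably to CHC satisfiability over LIA if and only if all its existential positions are required to be finitely branching. With infinite branching, no such reduction exists for the $\forall^*\exists^*$ game semantics either.

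*Proof.* The first statement follows from Theorems 5.4 and 6.2, since a $\Sigma^1_1$-hard set is not $\Pi^0_1$.

For the second, use the construction with $b=1$, preceded by an idle universal trace. The falsifier has no choices. If the instance holds, the composed states along a satisfying tuple form a game invariant, and the converse is soundness of the game. So deciding the game is $\Sigma^1_1$-hard. ∎

The obstruction extends beyond Horn clauses. Satisfiability over $\mathbb Z$ of arbitrary first-order formulas with unknown predicates is $\Sigma^1_1$. With well-foundedness requirements added, it is $\Sigma^1_2$. Neither can capture the $\Pi^1_2$-complete problem for the prefix $\forall\exists$.

Theorem 6.1 cannot be extended to all winning games either, since existence of a solution is $\Sigma^0_1$. Its reliance on solutions is also necessary.

**Theorem 6.4.** There is no computable map from $\forall^*\exists^*$ LIA instances to CHC systems over LIA with both of the following properties:

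- if the output is satisfiable, the instance holds;
- if the instance has a definable game invariant, the output is satisfiable.

*Proof.* Given a deterministic counter machine, build a system with one initial state, whose first step chooses $c\in\mathbb N$. Afterwards it stays put if the machine has halted. Otherwise it executes one instruction and decrements $c$ if $c>0$, and enters an absorbing error state if $c=0$. Observe every state, and consider $\exists\pi.\,\square\neg\mathit{error}$.

If the machine halts, a large enough $c$ gives an error-free trace with finitely many distinct states. These states form a definable game invariant. If the machine does not halt, every trace reaches the error state and the instance fails.

A map with both properties would thus reduce the halting problem to a $\Pi^0_1$ problem, which is impossible. ∎

## 7 Related Work

**CHC encodings.** The closest work is [10]. We take from it the use of doomed states and the treatment of valid schedules, which builds on [14]. It names the use of prophecies to obtain completeness as future work. Faella and Parlato [9] reduce games to CHCs when the safety player has boundedly many moves. Unno, Terauchi and Koskinen [18] encode relational properties in an extension of CHCs that needs its own solver.

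**Prophecies and alternation.** Our recordings are prophecy variables in the sense of Abadi and Lamport [1], whose completeness theorem also uses a finite-nondeterminism hypothesis and König's lemma. For finite-state systems, prophecies make game-based verification complete for $\forall^*\exists^*$ [3], and games with imperfect information handle further alternations [4, 19]. These works allow more general temporal bodies than ours.

Correnson et al. [6] use a bounded semantics, related to our $F_j^n$, to find violations in infinite-state programs. Dardinier, Martinček and Müller [7] give a relatively complete deductive logic for pre/post specifications with arbitrary alternation. Neither work gives a reduction to CHCs.

**Quantifiers in Horn clauses.** Beyene, Popeea and Rybalchenko [8] solve clauses with existential heads using templates for the witnesses. Kobayashi et al. [11] reduce fixpoint logic to CHCs, soundly but incompletely, by bounding searches with counters. Clauses (3) follow this idea. What we add is the exact preservation of solutions, and clauses (4), which move the choice of bound into the system.

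The gap between models and LIA solutions is discussed in [13], and Shoham [15] uses it to prove invariant inference undecidable. Lemma 4.3 uses the same gap constructively.

**Degrees of unsolvability.** Sistla [16] proved $\Pi^1_2$-completeness for verification against specifications with infinite nondeterminism. Tsukada [17] places extensions of Horn clauses in the analytical hierarchy. The lower bounds in Theorem 6.2 use the same classical method. The classification shows that they meet Theorem 5.4 with no case left between them.

## 8 Conclusion

Hyperproperties with an invariant body reduce to CHC satisfiability under their trace semantics, for every quantifier prefix, when the existential systems are finitely branching. Over LIA, every other shape is beyond any computable reduction. For $\forall^*\exists^*$ properties with infinite branching, one CHC system still captures all definable game invariants.

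Theorem 4.4 relies on properties of LIA, and we have not extended it to arrays. It also remains to be seen how well current solvers find invariants over recordings, and solutions of clauses (4).
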